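\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\PP{\mathbb P}
\def\p{\mathfrak p}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cS{\mathcal S}
\def\End{\operatorname{End}}\def\sems{\mathrm{ss}}

\begin{document}
\title{The Complete List of Modular Hypergeometric Data of Dawsey--McCarthy Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dawsey and McCarthy conjectured for fifteen pairs $(u,v)$ that the finite field ${}_3F_2(1)$ with datum $\{\{1/u,1/v,1-1/v\},\{1,1,1\}\}$ is a twisted coefficient of a weight three newform. Grove proved such identities for five pairs with $v=3$. We decide the question for all $u,v\ge2$: an identity of this form exists for exactly $22$ pairs. These include all fifteen conjectured pairs and the new pair $(4,12)$. The other pairs are excluded by computing the action of inertia on the hypergeometric Galois representations. We also show that only finitely many data $\{\{c,a,1-a\},\{1,1,1\}\}$ with rational parameters admit such an identity.
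\end{abstract}
\maketitle

\section{Introduction}

Hypergeometric character sums are Frobenius traces of Galois representations of cyclotomic fields. For special parameters they are also coefficients of classical modular forms. This article determines when that happens in a family found by Dawsey and McCarthy \cite{DM} in their work on generalized Paley graphs.

Let $x=(a,c)$, where $a,c\in\Q/\Z$ have orders $v\ge2$ and $u\ge2$ respectively. Put $M=\operatorname{lcm}(u,v)$ and $K=\Q(\zeta_M)$. For a prime $\p\nmid M$ of $K$ with residue field $\F_q$, let $\iota_\p(a)$ be the character of $\F_q^\times$ with $\iota_\p(a)(t)\equiv t^{(q-1)a}\pmod\p$. Write $A=\iota_\p(a)$ and $C=\iota_\p(c)$. Let $g$ denote the Gauss sum and $\varepsilon$ the trivial character. McCarthy's sum \cite{Mc} for the datum $\{\{c,a,1-a\},\{1,1,1\}\}$ at the argument $1$ is
\[
H_q(x;\p)=\frac1{1-q}\sum_{\chi}\chi(-1)\prod_{B=C,A,\overline A}\frac{g(B\chi)g(\overline\chi)}{g(B)g(\varepsilon)}.
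\]
We call $x$ \emph{modular} if there are a weight three newform $f$ and a finite order character $\psi$ of $G_K$ such that
\begin{equation}\label{eq:mod}
H_p(x;\p)=\psi(\p)\cdot a_p(f)
\end{equation}
for every $\p$ above all but finitely many primes $p\equiv1\pmod M$. We call $x$ \emph{weakly modular} if, for some $f$, the two sides have the same absolute value at those primes. The same words apply to a pair $(u,v)$ by taking $x=x_1:=(1/v,1/u)$.

The pairs $(2,2),(2,3),(2,4),(2,6)$ are known to be modular \cite[Table 1]{DM}, and so is $(4,2)$ \cite{MP}. The conjectures of \cite{DM} predict identities \eqref{eq:mod} for
\begin{gather*}
(3,2),(6,2),(8,2),(3,3),(4,3),(6,3),(3,4),(4,4),\\
(6,4),(5,5),(3,6),(4,6),(6,6),(2,10),(2,12).
\end{gather*}
Allen, Grove, Long, and Tu settled $(8,2)$ with their Explicit Hypergeometric Modularity Method \cite[Proposition 6.1]{AGLT}. Grove \cite[Theorem 1]{Grove} then proved that $(u,3)$ is modular for $u=2,3,4,6,12$. Our main result treats every pair.

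\begin{theorem}\label{thm:main}
For integers $u,v\ge2$ the following are equivalent.
\begin{enumerate}
\item The pair $(u,v)$ is modular.
\item The pair $(u,v)$ is weakly modular.
\item Either $u,v\in\{2,3,4,6\}$, or
\[(u,v)\in\{(8,2),\ (12,3),\ (4,12),\ (5,5),\ (2,10),\ (2,12)\}.\]
\end{enumerate}
For $(5,5)$ one may take $\psi=1$ and any weight three newform of level $25$ whose character has conductor $5$. For $(2,10)$ and $(2,12)$ one may take CM forms of levels $20$ and $24$.
\end{theorem}

Modularity is unchanged by Galois conjugation and by $a\mapsto-a$. Hence Grove's list cannot be enlarged.

\begin{corollary}
For $r\in\Q\setminus\Z$, the datum $\{\{r,1/3,2/3\},\{1,1,1\}\}$ is modular if and only if $12r\in\Z$.
\end{corollary}

For arbitrary numerators we prove finiteness.

\begin{theorem}\label{thm:finite}
Only finitely many $x=(a,c)\in(\Q/\Z\setminus\{0\})^2$ are weakly modular.
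\end{theorem}

\begin{remark}
Theorem \ref{thm:main} gives an identity \eqref{eq:mod} for each of the fifteen conjectured pairs. The table in \cite{DM} also names a newform and a sign for each pair. We do not determine these beyond the last two sentences of the theorem. Nor do we list the finite set in Theorem \ref{thm:finite}.
\end{remark}

The later applications \cite{GLRT,MB} of the method of \cite{AGLT} concern other data, and \cite{GPRV,Tr} study Hilbert modularity for data of length two. We know of no earlier proof that any pair $(u,v)$ fails to be modular. Our approach is that \eqref{eq:mod} forces all conjugates of $x$ to give the same adjoint representation, which can be tested on inertia groups. Inertia in a mod $p$ representation turns out to be governed by the zeros of Bateman polynomials modulo $p$. Inertia at a prime dividing just one of $u,v$ is governed by two Jacobi sums.

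Section \ref{sec:reps} constructs the representations, and Section \ref{sec:forms} treats the modular pairs. Section \ref{sec:obs} proves the obstructions. Theorems \ref{thm:main} and \ref{thm:finite} are proved in Sections \ref{sec:proof} and \ref{sec:finite}.

\section{Hypergeometric Character Sums and Galois Representations}\label{sec:reps}

Let $U$ be the affine surface $yz(1-y)(1-z)(1-yz)\ne0$, and put
\[X=\frac{z(1-yz)}{z-1},\qquad Y=\frac y{y-1}.\]
By \cite[Proposition 2.5]{Mc}, $H_q$ is $q^2$ times Greene's ${}_3F_2(1)$. Greene's integral formula \cite[Definition 3.5, Theorem 3.13]{Greene} therefore reads
\begin{equation}\label{eq:sum}
H_q(x;\p)=\sum_{(y,z)\in U(\F_q)}A(X)C(Y).
\end{equation}
Fix a prime $\lambda$ and identify $\overline\Q_\lambda$ with $\mathbb C$. Let $\cL_b(h)$ be the Kummer sheaf with trace function $\iota_\p(b)(h)$. Define the $G_K$-representation
\[V(x)=H^2_c(U_{\overline K},\cL),\qquad \cL=\cL_a(X)\otimes\cL_c(Y).\]

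\begin{lemma}\label{lem:V}
The representation $V(x)$ is two-dimensional, unramified outside $M\lambda$, and pure of weight two, with Frobenius traces $H_q(x;\p)$. It is an eigenspace in $H^2$ of a smooth projective surface $\cS$ over $\Z[\zeta_M,1/M]$, and its Hodge types are $(2,0)$ and $(0,2)$ at every embedding. Its determinant is $\chi_{\rm cyc}^{-2}$ times a finite order character unramified outside $M$.
\end{lemma}

\begin{proof}
Take $0<a,c<1$. Blow up $\PP^1\times\PP^1$ at $(1,1),(0,\infty),(\infty,0)$. The complement of $U$ becomes a normal crossings divisor with ten components. The orders of $X^aY^c$ along them are
\[
\begin{array}{ccccc|ccccc}
y=0&E_{0\infty}&z=0&yz=1&E_{\infty0}&y=1&E_{11}&z=1&y=\infty&z=\infty\\\hline
c&c&a&a&a&-c&-c&-a&-a&-a
\end{array}
\]
None is an integer, so $H^i_c(U,\cL)=H^i(U,\cL)$. As $U$ is affine with Euler characteristic $2$, only $H^2$ survives, and it is pure of dimension two. The traces follow from \eqref{eq:sum}.

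Let $\cS$ be the normalization of the blow-up in the $M$-th roots of $X,Y,y,z,1-z$. These functions form a basis of the units on $U$ modulo constants, so $\cS$ is Hirzebruch's cover \cite{Hir}. At each crossing the two valuations map the units onto $\Z^2$. Thus the cover is \'etale locally given by $M$-th roots of the two coordinates, and $\cS$ is smooth. The space $V(x)$ is an eigenspace for $\mu_M^5$.

The form $dy\,dz/(yz(1-yz))$ has simple poles on the first five components and no other poles. Hence
\begin{equation}\label{eq:omega}
\omega_x=X^aY^c\frac{dy\,dz}{yz(1-yz)}
\end{equation}
is a nonzero regular form on every fibre of $\cS$. The forms $\omega_{kx}$, for $k$ prime to $M$, and their complex conjugates give the Hodge types. The determinant is then de Rham with all weights equal to two, and it is crystalline if $\lambda\nmid M$. This proves the last statement.
\end{proof}

We use two fibrations of $U$. For $b\in\Q/\Z$ of order $n\ge2$, let $\mathcal H_b$ be the sheaf on $t\ne0,1,\infty$ with stalks
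\[H^1_c\big(\{s\ne0,1,1/t,\infty\},\ \cL_b((1-s)(ts-1)/s)\big).\]
It is lisse over $\Z[\zeta_n,1/n]$, of rank two and pure of weight one. By Euler's integral it has the monodromy of ${}_2F_1(b,b;1;t)$, up to a convention for the sign of $b$. Its monodromy at $0$ is unipotent. If $2b\ne0$, its monodromy at $1$ is that of $\mathbf 1\oplus\cL_{2b}(1-t)$. Put
\[\mathcal F=\cL_{-a}(1-Y)\otimes\mathcal H_a(Y),\qquad \mathcal G=\cL_{-2c}(1+X)\otimes\mathcal H_c(X^2).\]
We write $j_*$ for extension to the complete curve.

\begin{lemma}\label{lem:fib}
The representations $V(x)$, $H^1(\PP^1,j_*(\mathcal F\otimes\cL_c(Y)))$, and $H^1(\PP^1,j_*(\mathcal G\otimes\cL_a(X)))$ have the same semisimplification.
\end{lemma}

\begin{proof}
The substitutions $s=1-z$ and $s=(z-1)/(z+X)$ give, respectively,
\begin{equation}\label{eq:subs}
X=\frac{(1-s)(Ys-1)}{(1-Y)s},\qquad Y=\frac{(1-s)(X^2s-1)}{(1+X)^2s}.
\end{equation}
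The first identifies $U$ with the family defining $\mathcal F$. The second does so for $\mathcal G$, after removing the curves $X=\pm1$ and adding the curve $s=-1/X$. On these curves $\cL$ is geometrically nontrivial, so they contribute only weights less than two. Now compare the parts of weight two in the Leray spectral sequence.
\end{proof}

\section{Constructing the Modular Forms}\label{sec:forms}

\subsection{Descent to the Rationals}
The next argument follows the use of extra symmetries for Scholl representations in \cite{ALLL}. For $u=v$, the representations $V(x_1)$ belong to the family of Scholl representations studied in \cite{LLL}, whose cases $u=3,4,6$ were already known to be automorphic.

\begin{proposition}\label{prop:small}
If $u,v\in\{2,3,4,6\}$, then $(u,v)$ is modular.
\end{proposition}

\begin{proof}
We have $yz^2+(X-1)z-X=0$. So $U$ is a finite double cover of $\{X\ne0,\ Y\ne0,1\}$, obtained by adjoining the square root of
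\[D=(Y-1)\big((X+1)^2Y-(X-1)^2\big).\]
The invariant part of the cohomology vanishes, because $H^*_c(\mathbb G_m,\cL_a)=0$. Thus $V(x_1)=H^2_c(B_{\overline K},\mathcal N)$, where $B=\{XYD\ne0\}$ and $\mathcal N=\cL_{1/2}(D)\otimes\cL_a(X)\otimes\cL_c(Y)$.

The commuting involutions $(X,Y)\mapsto(1/X,Y)$ and $(X,Y)\mapsto(-X,1/Y)$ multiply $D$ by squares. Geometrically they change the signs of $a$ and of $c$. Twist $B$ by letting $\operatorname{Gal}(\Q(\zeta_v)/\Q)$ act through the first and $\operatorname{Gal}(\Q(\zeta_u)/\Q)$ through the second. On the resulting surface $B'/\Q$, the class of $\mathcal N$ in $H^1(B'_{\overline\Q},\Q/\Z)$ is Galois invariant. By Tate's theorem $H^2(G_\Q,\Q/\Z)=0$ \cite[\S6]{Serre}, this class comes from a rank one sheaf $\mathcal N'$ of finite order on $B'$. Then $\rho=H^2_c(B'_{\overline\Q},\mathcal N')$ is a representation of $G_\Q$ whose restriction to $G_K$ is a finite order twist of $V(x_1)$.

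By Lemma \ref{lem:V}, $\rho$ is de Rham with Hodge--Tate weights $0,2$. It is odd, since complex conjugation exchanges the two Hodge types. It is irreducible, since a geometric character of $G_\Q$ that is pure of weight two has Hodge--Tate weight one. For $\lambda\ge5$, every odd irreducible finitely ramified two-dimensional representation of $G_\Q$ that is de Rham with distinct weights comes from a newform up to twist \cite[Theorem 1.0.4]{Pan}. This gives \eqref{eq:mod}.
\end{proof}

\subsection{Two CM Cases}
\begin{proposition}\label{prop:cm}
For $v=10,12$, the pair $(2,v)$ is modular, with $f$ a CM form of level $2v$.
\end{proposition}

\begin{proof}
Let $\phi$ be the quadratic character and $T(t)=\sum_{s\ne0}\phi((1-s)(ts-1)/s)$. By \eqref{eq:subs}, the sum of $\phi(Y)$ over the fibre of $U$ above $X$ is $T(X^2)-1$. For $X=-1$ one checks directly that both equal $-\phi(-1)-1$. Hence
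\[H_q(x_1;\p)=\sum_{R^2=A}\sum_tR(t)T(t)=\sum_{R^2=A}J(R,\phi)^2,\]
which is a case of Greene's evaluations \cite[\S4]{Greene}. So the traces are those of the representation induced from Weil's Hecke character $\mathcal J(\mathfrak P)=J(\iota_{\mathfrak P}(1/2v),\phi)^2$ of $K'=\Q(\zeta_{2v})$ \cite{Weil}.

By Stickelberger's theorem, $\mathcal J$ has infinity type twice the CM type $\{k:0<k<v\}\subset(\Z/2v\Z)^\times$, or its conjugate. This set is a subgroup, with fixed field $L=\Q(\sqrt{-5})$ or $\Q(\sqrt{-6})$, and $K'=KL$. Let $\xi$ be an unramified Hecke character of $L$ with $\xi((\alpha))=\alpha^2$. It takes the value $\pm2$ on the prime above $2$, which generates the class group. So $\xi$ has values in $L$ and commutes with conjugation.

After conjugating $\xi$ if necessary, $\epsilon=\mathcal J/(\xi\circ N_{K'/L})$ has values in the roots of unity of $K'$. Thus $\epsilon^v=\pm1$. Reduce modulo a prime of $K'$ above $5$ if $v=10$, and above $3$ if $v=12$. The residue field is $\F_5$ or $\F_9$, so $\mathcal J^v\equiv1$. The prime ramifies in $L$, so $(\xi\circ N)^2\equiv|\xi\circ N|^2=q^2\equiv1$. Hence $\epsilon^v=1$.

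The generator $\sigma:\zeta_{2v}\mapsto\zeta_{2v}^{1+v}$ of $\operatorname{Gal}(K'/K)$ now satisfies $\epsilon(\sigma\mathfrak P)=\sigma\epsilon(\mathfrak P)=\epsilon(\mathfrak P)$. So $\epsilon$ extends to a character $\psi$ of $G_K$, and \eqref{eq:mod} holds with $f$ the theta series of $\xi$.
\end{proof}

\subsection{Two Congruence Subgroups}
Let $\mathcal E$ be the relative $H^1$ of the universal elliptic curve of full level $N$, and put $W_N=H^1(X(N),j_*\mathcal E)$. By Deligne \cite{Del}, $W_N$ is, over $\Q(\zeta_N)$, built from the representations $\rho_f$ of the newforms contributing to $S_3(\Gamma(N))$. Their levels divide $N^2$.

\begin{proposition}\label{prop:55}
Let $(u,v)=(5,5)$, and let $f$ be a weight three newform of level $25$ with character of conductor $5$. Then $H_p(x_1;\p)=a_p(f)$ for all $p\equiv1\pmod5$.
\end{proposition}

\begin{proof}
Put $b=1/(XY)$, $\xi=by$, and $\eta=b^2y^2z$. This identifies the fibre of $U$ above $b\ne0$ with the Tate normal form
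\[E_b:\ \eta^2+(1-b)\xi\eta-b\eta=\xi^3-b\xi^2\]
minus the five multiples of $(0,0)$. Hence $H_p(x_1;\p)=-\sum_b\overline A(b)a_p(E_b)$, where $a_p(E_b)=p+1-\#E_b(\F_p)$.

The quotient $E_{\beta^5}/\langle(0,0)\rangle$ is the universal curve over $X(5)=\PP^1_\beta$, and $\beta\mapsto\zeta_5\beta$ is induced by an element of order five in $\mathrm{SL}_2(\F_5)$; see \cite[\S1]{Fisher}. So $H_p(x_1;\p)$ is the trace of Frobenius on a nontrivial eigenspace of this element in $W_5$.

On $X(5)$ the Hodge bundle has degree $5$, and there are $12$ cusps. Therefore $S_3(\Gamma(5))=H^0(\PP^1,\cO(3))$ is the symmetric cube of a two-dimensional representation of $\mathrm{SL}_2(\F_5)$. It is irreducible and self-dual, and an element of order five has each nontrivial eigenvalue once. Consequently $W_5\cong S_3(\Gamma(5))\otimes\rho$ under $\mathrm{SL}_2(\F_5)\times G_K$, and each of the four eigenspaces is $\rho$.

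The Eichler--Shimura relation gives $4H_p(x_1;\p)=\operatorname{Tr}(T_p\mid S_3(\Gamma(5)))$. For $p\equiv1\pmod5$ the operator $T_p$ commutes with $\mathrm{SL}_2(\F_5)$, so it is scalar. The scalar is $a_p(f)$, because $f(\tau/5)\in S_3(\Gamma(5))$. Such newforms $f$ exist, since this space is nonzero and $S_3(\Gamma_1(5))=0$.
\end{proof}

\begin{proposition}\label{prop:412}
The pair $(4,12)$ is modular.
\end{proposition}

\begin{proof}
Let $\kappa=\theta_2^2/\theta_3^2$ and $\kappa'=\theta_4^2/\theta_3^2$ be Jacobi's moduli, and let $\mathfrak f=(4/\kappa\kappa')^{1/12}$ be Weber's function. All three are functions on $X(48)$. Map $X(48)$ to the $X$-line by $X=2\kappa\kappa'$. Then
\[X=8\mathfrak f^{-12},\qquad 1\pm X=(\kappa\pm\kappa')^2,\qquad {}_2F_1(\tfrac14,\tfrac14;1;X^2)={}_2F_1(\tfrac12,\tfrac12;1;\kappa^2)=\theta_3^2,\]
by Gauss's quadratic transformation. Replacing $\frac14$ by $\frac34$ only multiplies the series by $(1-X^2)^{-1/2}$, which is a function on $X(48)$. So the pullback of $\mathcal G\otimes\cL_{1/12}(X)$ is geometrically isomorphic to $\mathcal E$. As $\mathcal E$ is geometrically irreducible, the two differ by a character $\chi$ over some number field. By Lemma \ref{lem:fib}, $V(x_1)^\sems\otimes\chi$ embeds in a sum of representations $\rho_f$ on an open subgroup $G'\subset G_K$.

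Suppose that a constituent comes from a CM form. Its CM field has discriminant dividing $24$, so $23$ is inert in it. Non-CM representations remain irreducible on open subgroups \cite{Ribet}, so both constituents come from such forms. The ratio of the Frobenius eigenvalues of $V(x_1)$ at $\p\mid23$ is then a root of unity. By Lemma \ref{lem:V} their product is $q^2$ times a root of unity, so $H_q(x_1;\p)\equiv0\pmod\p$. But the elementary congruence \eqref{eq:lucas} below gives $H_q(x_1;\p)\equiv\pm11^2$.

Hence $V(x_1)\otimes\chi\cong\rho_f$ on $G'$ for a non-CM form $f$. Determinants show that $\chi$ has finite order. Shrink $G'$ so that it is normal and $\chi$ is trivial. Then $G_K$ acts on the line $\operatorname{Hom}_{G'}(\rho_f,V(x_1))$ by the required character $\psi$.
\end{proof}

\section{Obstructions to Extendability}\label{sec:obs}

In the propositions of this section $x$ is weakly modular, and $k$ runs over the integers prime to $M$. Replacing $x$ by $kx$ amounts to conjugating $\p$. By purity, Frobenius has trace $|H_q(x;\p)|^2/q^2$ on $\End V(x)$. Chebotarev's theorem thus gives, for every $\lambda$ and $k$,
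\begin{equation}\label{eq:end}
\End V(kx)^\sems\cong(\End\rho_f)|_{G_K}.
\end{equation}

\subsection{Hasse Invariants}
Define
\[F(m,n)=\sum_{i\ge0}\binom mi\binom{m+i}i\binom ni.\]
These are values of Bateman's polynomials \cite{Bat}, and they satisfy $F(m,-1-n)=(-1)^mF(m,n)$. For an odd prime $p\nmid M$ and $0<a,c<1$, put
\[h_p(x)=F(\lfloor pa\rfloor,\lfloor pc\rfloor)\in\F_p.\]
This is unchanged by $a\mapsto-a$, and it is multiplied by $(-1)^{\lfloor pa\rfloor}$ under $c\mapsto-c$. Call $\lfloor p\|t\|\rfloor$ the \emph{digit} of $t$, where $\|t\|$ is the distance to the nearest integer. Up to sign, $h_p(x)$ is $F$ evaluated at the digits of $a$ and $c$.

Put $m=(q-1)a$ and $n=(q-1)c$. By \eqref{eq:sum}, $H_q(-x;\p)$ is congruent to the sum of $(1-1/z)^m(1-1/y)^n(1-yz)^{q-1-m}$ over $y,z\in\F_q^\times$. That sum is the constant term $\sum_i(-1)^i\binom mi\binom ni\binom{q-1-m}i$. Lucas's theorem now gives, for every $x$ and for $q=p^e$,
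\begin{equation}\label{eq:lucas}
H_q(-x;\p)\equiv h_p(x)h_p(px)\cdots h_p(p^{e-1}x)\pmod\p.
\end{equation}

\begin{proposition}\label{prop:A}
Let $p$ be an odd prime with $p\equiv\pm1\pmod u$ and $p\equiv\pm1\pmod v$. Then $h_p(kx)^4$ is independent of $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:end}, $H_q(kx;\p)H_q(-kx;\p)$ is independent of $k$. By \eqref{eq:lucas}, it is congruent to $\pm h_p(kx)^2$ if $q=p$, and to $h_p(kx)^4$ if $q=p^2$.
\end{proof}

The next test applies to every $p\ge5$, including divisors of $M$. Write $n_p$ for the \emph{prime-to-$p$ part} of an integer $n$. Let $\cO_p$ be the set of prime-to-$p$ components of the points $kx$. Removing $p$-parts of hypergeometric parameters by a congruence is a known device; see \cite{Darmon,GPRV,Tr}.

\begin{proposition}\label{prop:B}
Let $p\ge5$ and $u_p,v_p>1$. Then either $h_p$ has no zero on $\cO_p$, or $\cO_p$ \emph{alternates}, meaning that $h_p(x')h_p(p^ix')=0$ for all $x'\in\cO_p$ and all odd $i$.
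\end{proposition}

\begin{proof}
Take $\lambda=p$, and let $\overline V$ denote the semisimplified reduction. If $x'$ is the prime-to-$p$ component of $kx$, the sums \eqref{eq:sum} for $x'$ and $kx$ are congruent term by term. So by \eqref{eq:end}, the semisimplification of $\End\overline V(x')|_{G_K}$ is the same for all $x'\in\cO_p$.

Identify the characters of the tame inertia group of $\Q_p$ with $\Z_{(p)}/\Z$, so that a fundamental character of level $e$ is $1/(p^e-1)$. If $\theta$ occurs in $\overline V(x')$, then by Lemma \ref{lem:V} the other character is $-\theta-2/(p-1)$. The tame ramification degree of $K$ at $p$ divides $p-1$. Therefore
\begin{equation}\label{eq:theta}
\|2(p-1)\theta\|\quad\text{is the same for all }\theta\text{ occurring in }\textstyle\bigoplus_{x'\in\cO_p}\overline V(x').
\end{equation}

Let $\cS$ be the surface of Lemma \ref{lem:V} for $M_p$. By Fontaine--Messing \cite{FM}, which applies as $2\le p-2$, the space $H^2_{\rm dR}(\cS_{\overline\F_p})$ is the Fontaine--Laffaille module of $H^2(\cS_{\overline\Q_p},\F_p)$. In particular it has semilinear maps $\varphi_i$ on $\mathrm{Fil}^i$ that kill $\mathrm{Fil}^{i+1}$ and whose images span. Let $D_{x'}$ be the eigenspace containing $\omega_{x'}$. The vanishing argument of Lemma \ref{lem:V} also works with $\overline\F_p$-coefficients, so $\bigoplus_{x'} D_{x'}$ has dimension $2|\cO_p|$. By \eqref{eq:omega} and Serre duality, each $D_{x'}$ is then a plane in which $\mathrm{Fil}^1=\mathrm{Fil}^2$ is a line. The maps $\varphi_i$ go from $D_{x'}$ to $D_{px'}$.

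On the quotients by $\mathrm{Fil}^2$, the map $\varphi_0$ is Frobenius on $H^2(\cS,\cO_\cS)$, which is dual to the Cartier operator $\mathcal C$. Write $x'=(a',c')$, $m=\lfloor pa'\rfloor$, and $n=\lfloor pc'\rfloor$. Then
\[\omega_{px'}=(X^{a'}Y^{c'})^p\,(1-1/z)^m(1-1/y)^n(1-yz)^{-m-1}\frac{dy\,dz}{yz}.\]
Comparing constant terms at $y=z=0$ gives $\mathcal C\omega_{px'}=h_p(x')\omega_{x'}$. Since $h_p(-x')=\pm h_p(x')$, we obtain
\begin{equation}\label{eq:hasse}
\varphi_0(D_{x'})=\mathrm{Fil}^2D_{px'}\iff h_p(x')=0.
\end{equation}

Send a line in $D_{x'}$ to its image under $\varphi_2$ if it is $\mathrm{Fil}^2$, and under $\varphi_0$ otherwise. This map has finite image. So for every $x'$ there is a periodic sequence of lines $L_t\subset D_{p^tx'}$, each sent to the next. Put $\delta_t=1$ if $L_t=\mathrm{Fil}^2$, and $\delta_t=0$ otherwise. The lines span a Fontaine--Laffaille submodule. By \cite[Th\'eor\`eme 5.3]{FL}, its inertia characters are the numbers whose base $p$ expansions are the shifts of $(2\delta_t)$. Conventions may change the sign or reverse the sequence, which does not affect what follows.

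Let $\theta=\sum_{t\ge1}2\delta_tp^{-t}$. Replacing $\delta$ by $1-\delta$ preserves $\|2(p-1)\theta\|$, so suppose that $\delta_1=0$. If $\delta_2=0$, then $2(p-1)\theta\in[0,4/p^2]$. If $\delta_2=1$, then $2(p-1)\theta\in[4(p-1)/p^2,4/p]$, and its distance to $\Z$ exceeds $4/p^2$. So \eqref{eq:theta} leaves two cases: in all these sequences consecutive terms always agree, or they always differ.

In the second case, \eqref{eq:hasse} gives $h_p(p^tx')=0$ whenever $\delta_t=0$, so $\cO_p$ alternates. In the first case $h_p(p^tx')\ne0$ for all $t$. This is \eqref{eq:hasse} if $\delta_t=0$. If $\delta_t=1$, then $\varphi_2$ has image $\mathrm{Fil}^2$, so $\varphi_0$ does not, and \eqref{eq:hasse} applies again.
\end{proof}

\subsection{Primes Dividing One Denominator}
Call a prime power $Q=\ell^j$ \emph{unshared} if it exactly divides one of $u,v$ and is prime to the other. Put $w=j(\ell-1)+1$. The computation for Jacobi sums in the next proof is a simple case of the stable reduction method of \cite{CM}.

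\begin{proposition}\label{prop:C}
Let $Q$ be unshared. Let $e$ be the denominator of $2w/v$ if $Q\mid u$, and of $4w/u$ if $Q\mid v$. Then $e\in\{1,2,3,4,6\}$, and $e$ divides $(\ell+1)/\gcd(2,\ell-1)$.
\end{proposition}

\begin{proof}
Let $(\mathcal P,T,b,\delta)$ be $(\mathcal F,Y,c,a)$ if $Q\mid u$, and $(\mathcal G,X,a,2c)$ if $Q\mid v$. Then $e$ is the order of $2w\delta$, and we may assume that $2\delta\ne0$. Write $b=b_0+b_1$, with $b_1$ of order $Q$ and $b_0$ of order prime to $\ell$. Take $\lambda\ne\ell$ and work over the strict henselization of $\Z[\zeta_M]$ at a prime above $\ell$. We compute the action of inertia on $H^1(\PP^1,j_*(\mathcal P\otimes\cL_b(T)))$ by nearby cycles.

Away from $T=\pm1$, the sheaf $\mathcal P\otimes\cL_{b_0}$ is lisse on the integral model of $\mathbb G_m$, and it is tame along $0$ and $\infty$. Its pullback under $T\mapsto T^Q$, extended by zero, therefore has no vanishing cycles there \cite[XIII, 2.1.11]{SGA}. The group $\mu_Q$ acts trivially on the special fibre, so it acts trivially on the nearby cycles of this pullback. Hence the nearby cycles of $\mathcal P\otimes\cL_b$ are supported at $T=\pm1$. For $\mathcal F$ they are supported at $T=1$.

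By Abhyankar's lemma, $\mathcal H_a$ or $\mathcal H_c$ splits according to its local monodromy on the strict henselization at the point $t=1$ of the special fibre. So near $T=1$ we have $\mathcal F\cong\cL_\delta(1-T)\oplus\cL_{-\delta}(1-T)$. Near $T=\pm1$ we have $\mathcal G\cong\cL_\delta(1-T)\oplus\cL_{-\delta}(1+T)$, also for $\ell=2$. Apply the previous paragraph to these rank one sheaves as well. It follows that inertia acts as on $J_\delta\oplus J_{-\delta}$, where
\[J_\delta=H^1_c\big(\mathbb G_m\setminus\{1\},\cL_\delta(1-T)\otimes\cL_{b_1}(T)\big).\]
For $\mathcal G$ the second summand is twisted by $\cL_{b_1}(-1)$. This character has $\ell$-power order and will play no role.

Let $n$ be the order of $\delta$. Then $J_\delta$ is an eigenline for $\mu_n\times\mu_Q$ in $H^1$ of the curve $W^n=1-T^Q$. Put $\pi=\zeta_\ell-1$. For $\zeta\in\mu_Q/\mu_\ell$, substitute
\[T=\zeta(1+\pi t),\qquad W=(\ell^{j-1}\pi^\ell)^{1/n}W'.\]
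This gives $\ell^{j-1}$ components $W'^n=t-t^\ell$ in the reduction, and their $H^1$ is an equivariant subquotient of $H^1$ of the curve. On each component the $\delta$-eigenspace has dimension $\ell-1$ and contains every nontrivial character of $\mu_\ell$ once. So the components account for all faithful characters of $\mu_Q$. Inertia acts on them only by scaling $W'$. Thus it acts on $J_{\pm\delta}$ by mutually inverse Kummer characters of $(\ell^{j-1}\pi^\ell)^{\delta}$. The valuation of $\ell^{j-1}\pi^\ell$ in $K$ is $\ell^{j-1}w$.

Let $\tau$ lift a generator of the tame inertia group of $\Q_\ell$ and have pro-order prime to $\ell$. Then $\tau^{\ell-1}$ lifts such a generator for $K$. Its two eigenvalues on $V(x)$ have a ratio $\rho$ of order $e$, and on $V(kx)$ the ratio is $\rho^k$. By \eqref{eq:end}, $k\equiv\pm1\pmod e$ for all $k$, so $e\in\{1,2,3,4,6\}$. Also $\rho=\nu^{\pm(\ell-1)}$, where $\nu$ is the ratio of the eigenvalues of $\rho_f(\tau)$. Since $\tau$ is conjugate to $\tau^\ell$, we have $\nu^\ell=\nu^{\pm1}$. This gives the divisibility.
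\end{proof}

Explicitly, Proposition \ref{prop:C} says the following for small $Q$.
\[
\begin{array}{c|cccccccccccc}
Q&2&3&4&5&7&8&9&11&13&16&25&27\\\hline
\text{if }Q\mid u,\ v\text{ divides}&3&4&9&6&8&3&20&12&2&15&54&28\\
\text{if }Q\mid v,\ u\text{ divides}&3&8&9&12&16&3&40&24&4&15&108&56
\end{array}
\]
We also use four general consequences.
\begin{itemize}
\item If $\ell\equiv1\pmod3$, the other denominator is prime to $3$.
\item If $\ell\equiv1\pmod4$, then $4\nmid v$ when $Q\mid u$, and $8\nmid u$ when $Q\mid v$.
\item Every prime at least $5$ dividing the other denominator divides $w$.
\item If $Q\mid v$ is prime, then $u$ divides $16$ or $24$.
\end{itemize}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

Propositions \ref{prop:small}--\ref{prop:412}, with the cases $(8,2)$ and $(12,3)$ from \cite{AGLT,Grove}, show that (3) implies (1). Clearly (1) implies (2). So let $(u,v)$ be a weakly modular pair outside the list. We reduce to finitely many pairs and then exclude each of them.

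\subsection{Preliminaries}
Let $Z_p$ be the zero set of $h_p$. Evaluating $F$ shows that it consists of the points $(a,c)$ with the following pairs of digits:
\begin{gather*}
Z_5:(1,2);\qquad Z_7:(1,3),(3,3),(2,1);\qquad Z_{11}:(1,5),(3,5),(5,5),(3,2);\\
Z_{13}:(1,6),(3,6),(5,6),(2,5),(3,1),(5,4).
\end{gather*}
We say that $p$ \emph{excludes} the pair if $\cO_p$ meets $Z_p$ and does not alternate. This contradicts Proposition \ref{prop:B}.

For $n$ prime to $p$, let $R_n$ be the set of elements of order $n$ in $\Q/\Z$. Let $D$ be a set of digits. Say that $n$ \emph{misses} $D$ if no element of $R_n$ has its digit in $D$. Say that $n$ \emph{alternates on} $D$ if $t$ or $p^it$ has its digit in $D$ for all $t\in R_n$ and all odd $i$. Let $E_p(D)$ be the set of $n$ with either property.

\begin{lemma}\label{lem:E}
The following lists are complete.
\[
\begin{array}{c|l|l}
&\text{misses}&\text{alternates}\\\hline
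E_5(1)&1,2,6,12&3,4,8,13,24\\
E_5(2)&1,3,4,6,8,14,18&2,12\\
E_7(1)&1,2,3,8,10,12&4,5,6\\
E_7(2)&1,2,4,6,9,15&3,5,10,12\\
E_7(3)&1,3,4,5,6,8,10,12,18,22,26&2\\
E_7(1,3)&1,3,8,10,12&2,4,5,6,16,25,30,48\\
E_{13}(5)&1,2,3,4,6,8,10,14,15,21,36,60&5
\end{array}
\]
The multiples of $7$ in $E_{11}(5)$ are $7,14,42$, and the only one in $E_{11}(3)$ is $21$. If $n\notin\{1,2,3,4,6\}$ is prime to $13$, then $R_n$ meets both projections of $Z_{13}$.
\end{lemma}

\begin{proof}
Let $\omega(n)$ be the number of primes dividing $n$. Any $2^{\omega(n)}$ consecutive integers include one prime to $n$ \cite{Kanold}. So $R_n$ takes every digit if $n\ge2^{\omega(n)}p$. If $n>p^2$, then $1/n$ and $p/n$ have digit $0$, so $n$ alternates on none of these sets. The lists follow by inspecting the remaining $n$. For the last statement, each such $n$ that misses $5$ has the digit $1$, except $14$, which has the digits $2$ and $4$.
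\end{proof}

It follows that $\cO_p$ does not alternate in any of these cases:
\begin{itemize}
\item[(N1)] $\max(u_p,v_p)>p^2$;
\item[(N2)] $p=5$ and $u_5\ne2,12$;
\item[(N3)] $p=7$ and $u_7\notin\{2,4,5,6,16,25,30,48\}$;
\item[(N4)] $p\nmid M$ and $x_1,px_1\notin Z_p$.
\end{itemize}
Write $d=\gcd(u,v)$, $u=dr$, and $v=ds$. For fixed $a\in R_{v_p}$, consider the fibre $\{c:(a,c)\in\cO_p\}$. It consists of the points $c_0+t/r_p$, where $t$ avoids one class modulo each of the $\omega$ primes dividing $u_p$ but not $v$. This gives two criteria, and likewise with the coordinates exchanged.
\begin{itemize}
\item[(G1)] The fibre takes every digit if $r_p\ge2^\omega p$.
\item[(G2)] If $Q\mid u_p$ is unshared, the fibre contains a translate of $R_Q$. So it takes every digit if $Q\ge2p$. If $Q>p$ is prime, it takes every digit below $(p-1)/2$, since such a digit occupies two intervals.
\end{itemize}

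\subsection{Reduction to Finitely Many Pairs}
Each step omits the cases already treated.

\medskip\noindent\emph{Step 1: $u$ or $v$ lies in $\{2,3,4,6\}$, or $u=v$.}
Here membership in $Z_p$ depends on one digit, and Proposition \ref{prop:B} gives the middle column below. Where a subscript $p$ is absent, Proposition \ref{prop:C} shows that $p\nmid M$. Lemma \ref{lem:E} and the table after Proposition \ref{prop:C} give the last column.
\[
\begin{array}{c|l|l}
v=2&u_7\in E_7(3),\ u_{11}\in E_{11}(5)&u=10,12,14,18,22,26,42,154\\
v=u&u_7\in E_7(3),\ u_{11}\in E_{11}(5)&u=7,8,10,12,14,18,22,26,42,154\\
v=3&u\in E_7(1)&u=8\\
v=4&u\in E_5(2)&u=8,12,14,18\\
v=6&u\in E_7(3)&u=8,12,18\\
u=2&v_5\in E_5(1),\ v_7\in E_7(1,3)&v=8,30\\
u=3&v\in E_{13}(5)&v=15,36,60\\
u=4&v_7\in E_7(2),\ v_{11}\in E_{11}(3)&v=9,10\\
u=6&v\in E_7(2)&v=12
\end{array}
\]

\medskip\noindent\emph{Step 2: $u\in\{8,10,12\}$.}
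Let $u=8$. By Proposition \ref{prop:C}, $v$ is even and has no prime factor $\equiv1\pmod4$. Take $p=13$. Then (N4) holds unless $v=22,24,32$. If $8\nmid v$, then $\cO_{13}=R_v\times R_8$ up to signs, so $v=22$ or $v$ misses $5$. This leaves $v=14,22,36$. If $v=8s$, then (G1) leaves
\[s=2,3,4,6,7,8,9,11,12,14,18,19,21,22,23,24,33,42.\]

Let $u=10$. Since $u_5=2$, we have $v_5\in E_5(1)$. Proposition \ref{prop:C} then gives $10\mid v$ and $v_5\mid8$. With $p=13$, (G1) and (N4) leave $v=20,40,50,100$.

Let $u=12$. Then $v=9$ or $6\mid v$. An unshared $Q\mid v$ prime to $5$ is at least $11$, and then $5$ excludes the pair by (G2) and (N1). So no prime above $5$ divides $v$. Now (G1) and (N1), with $p=5$ and $p=13$, give $s_5\le4$ and $s\le25$. This leaves
\[v=9,18,24,30,36,48,60,90,120,150,180,240,300.\]

\medskip\noindent\emph{Step 3: some unshared $Q=\ell^j$ divides $u$.}
First let $Q\ge11$. Then $Q\ge16$, or $Q=11$ and $v=12$.

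Suppose that $\ell\ne7$ and $v_7>1$. Some element of $R_{v_7}$ has a nonzero digit for $p=7$, and this digit is $2$ if $v=12$. By (G2), $\cO_7$ meets $Z_7$. Condition (N3) can fail only if $u_7\in\{16,25,48\}$. In those cases either $5$ is unshared and $16\mid u$, or $9$ or $27$ is unshared and $25\mid u$. Both contradict Proposition \ref{prop:C}. So $7$ excludes the pair.

Suppose instead that $\ell=7$ or $v_7=1$. By (G2) and (N2), $5$ excludes the pair unless $\ell=5$ or $v_5\in\{1,2,6,12\}$. If $\ell=5$, then $7\mid w=4j+1$. In the other case $\ell=7$, so $3\nmid v$; hence $5\mid v$ and $5\mid w=6j+1$. Either way $Q>169$, and $13$ excludes the pair by Lemma \ref{lem:E}, (G2), and (N1).

Now let every unshared $Q\mid u$ be at most $9$. Then $(Q,v)$ is $(4,9)$, $(7,8)$, $(9,5)$, $(9,10)$, or $(9,20)$. Use $p=5$ in the first two cases and $p=7$ in the others. By (G1) with (N2) or (N3), we get $r<2p$, so $r=Q$. Proposition \ref{prop:C}, applied to the primes of $v$, leaves
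\[(36,9),(14,8),(28,8),(56,8),(45,5),(90,10),(90,20),(180,20).\]

\medskip\noindent\emph{Step 4: some unshared $Q=\ell^j$ divides $v$.}
Every prime of $u$ now divides $v$. First let $Q\ge11$. If $\ell\ne5$ and $u_5$ does not miss $2$, then $5$ excludes the pair by (G2). Indeed $v_5\ge2Q>25$ unless $Q=11$, and then $u=24$ and (N2) applies. This covers all prime $Q$, for which $u\in\{16,24\}$. So we may assume $Q\ge16$.

If $\ell\ne7$ and $u_7$ does not miss $\{1,3\}$, then $7$ excludes the pair by (G2) and (N1). Here $v_7\ge2Q\ge50$, unless $Q=16$, in which case $80\mid v$. By Lemma \ref{lem:E}, three cases remain: $\ell=5$ with $u_7\in\{1,3,8,12\}$; $\ell=7$ with $u_5\in\{1,4,8\}$; and $u=70$. In these cases $7$, $5$, or $35$, respectively, divides $u$ and hence $w$. This forces $Q>169$. So $13$ excludes the pair if $\ell\ne13$. If $\ell=13$, then $u=70$, and $11$ excludes it using $c=33/70$.

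Now let every unshared $Q$ be at most $9$. Then $(Q,u)$ is $(7,16)$, $(4,9)$, $(9,5)$, $(9,20)$, or $(9,40)$. The first is excluded by $5$, using (G2) and (N2). Use $p=5$ for the second and $p=7$ for the rest. Then (G1) and (N1) give $s=Q$, leaving
\[(9,12),(9,36),(5,45),(20,90),(20,180),(40,90),(40,180),(40,360).\]

\medskip\noindent\emph{Step 5: $u\ne v$ have the same prime factors.}
Suppose that $7\mid rs$. By (G1), (N2), and Lemma \ref{lem:E}, $5$ excludes the pair unless $7\mid s$ and $u_5=14$. In that case take $p=11$. The set $R_u$ has the digit $2$ or $5$. Every coset of order $7$ has the digit $3$, because $7$ times the intervals $\pm(3/11,4/11)$ covers the circle. Condition (N4) holds since $v\ge98$ and $11/u$ does not have digit $5$. So $11$ excludes the pair.

Thus $7\nmid rs$. For $p\nmid rs$ we have $\cO_p=\{(a,c):sa=rc\in R_{d_p}\}$. Let $t*m$ be the set of digits obtained by reducing $tm,\dots,tm+t-1$ modulo $p$ and identifying $i$ with $p-1-i$. Put
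\[W_p(r,s)=\bigcup_{(m,n)}(s*m)\cap(r*n),\]
where $(m,n)$ runs over the digit pairs of $Z_p$. Then $\cO_p$ meets $Z_p$ unless $d_p$ misses $W_p(r,s)$. The set $t*m$ contains all digits once $t\ge p$, so these sets are found by a finite computation. It gives
\begin{gather*}
W_7(1,s)\ni1\ (s\ge2),\qquad W_7(2,1)=\{2\},\qquad W_7(2,s)=\{0,2,3\}\ (s\ge5),\\
W_7(3,1)=\{2,3\},\qquad W_7(4,3)=\{0,1\},
\end{gather*}
and $W_7(r,s)\supseteq\{1,2\}$ for the other coprime $(r,s)$ with $r\ge3$.

Next we decide when $\cO_7$ can alternate. For $u_7\in\{2,4,6\}$, Lemma \ref{lem:E} allows only $u_7=2$ and $(u_7,v_7)=(6,12)$. The other pairs $(u_7,v_7)$ not covered by (N1) or (N3) are $(5,25)$, $(25,5)$, and those with $u_7\in\{16,48\}$ and $v_7<49$. For each of them, one of $k=1,3,4,13$ gives a point $x'=(k/v_7,k/u_7)\in\cO_7$ with $x',7x'\notin Z_7$.

Every prime of $rs$ divides $d_7$. So by Lemma \ref{lem:E}, $7$ excludes the pair unless one of the following holds:
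\begin{itemize}
\item[(a)] $r=1$, and either $d_7\in\{2,3,8,10,12\}$ or $(s,d_7)=(2,6)$;
\item[(b)] $s=1$, and either $d_7=2$ or $(r,d_7)\in\{(2,4),(3,6)\}$;
\item[(c)] $r=2$ and $d_7=6$;
\item[(d)] $(r,s)=(2,3)$.
\end{itemize}
In case (d), $0\in W_5(2,3)$ and $d_5\ge6$, so $\cO_5$ meets $Z_5$. Condition (N2) holds unless $d_5=6$, and then $x'=(1/18,7/12)$ and $5x'$ lie outside $Z_5$. So $5$ excludes the pair.

In cases (a)--(c) we have $7\mid d$, since otherwise the pair belongs to Step 1 or 2. Take $p=13$. If $\max(r,s)\ge13$, it excludes the pair by Lemma \ref{lem:E}, (G1), and (N1). Otherwise $(r,s)$ is $(1,s)$ with $2\le s\le12$, or one of $(2,1),(3,1),(4,1),(8,1),(2,9)$. In each case one computes that $W_{13}(r,s)\ne\emptyset$.

If $d\ge56$, then $R_d$ takes every digit, by Kanold's bound or by inspection for $d=70,84$. Also (N1) holds, except for $(56,112),(70,140),(84,168)$, where (N4) holds. So $d\in\{14,21,28,42\}$, leaving
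\begin{gather*}
(14,28),(14,56),(14,112),(28,14),(56,14),(112,14),(21,63),\\
(21,189),(56,28),(42,84),(84,42),(126,42),(84,378).
\end{gather*}

\subsection{The Remaining Pairs}
Steps 1--5 leave $101$ pairs. In the first table, an entry $(u,v)_k[\alpha,\beta]$ means that $h_p(x_1)=\pm\alpha$ and $h_p(kx_1)=\pm\beta$. In each entry $\alpha^4\not\equiv\beta^4\pmod p$, which contradicts Proposition \ref{prop:A}.

\begin{center}\small
\begin{tabular}{|c|p{13.5cm}|}\hline
$p$&pairs\\\hline
7&$(2,8)_3[1,2]$, $(8,3)_5[1,5]$, $(8,4)_3[1,5]$, $(8,6)_5[1,5]$, $(8,8)_3[1,5]$\\
11&$(4,10)_3[5,0]$, $(10,2)_3[9,5]$, $(10,10)_3[3,4]$, $(12,2)_5[1,5]$, $(12,4)_5[1,6]$, $(12,6)_5[1,9]$, $(12,12)_5[1,8]$\\
13&$(6,12)_5[5,11]$, $(7,7)_3[3,8]$, $(14,2)_3[1,11]$, $(14,4)_3[1,3]$, $(14,14)_3[1,6]$\\
17&$(4,9)_5[9,12]$, $(8,16)_5[5,10]$, $(18,2)_7[1,11]$, $(18,4)_5[1,10]$, $(18,6)_5[1,10]$, $(18,18)_5[1,10]$\\
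19&$(10,20)_3[1,15]$\\
23&$(8,22)_3[5,10]$, $(8,24)_5[1,11]$, $(12,24)_5[1,12]$, $(22,2)_3[18,3]$, $(22,22)_3[3,9]$\\
29&$(2,30)_7[1,24]$, $(3,15)_2[19,27]$, $(14,28)_5[5,10]$\\
31&$(8,32)_3[1,25]$\\
37&$(36,9)_{17}[21,26]$\\
41&$(8,14)_{13}[9,24]$, $(42,2)_5[1,36]$, $(42,42)_5[1,21]$\\
53&$(26,2)_5[23,8]$\\
101&$(10,50)_3[28,65]$\\\hline
\end{tabular}
\end{center}

In the second table, $(u,v)_k$ means that $kx_1\in Z_p$. In each entry one of (N1)--(N4) holds, so $p$ excludes the pair. For $p>13$ we use $F(3,5)=561$, $F(2,2)=19$, $F(7,1)=57$, and $F(11,11)\equiv0\pmod{23}$.

\begin{center}\small
\begin{tabular}{|c|p{13.5cm}|}\hline
$p$&pairs\\\hline
5&$(9,36)_{13}$, $(12,48)_{17}$, $(21,189)_{52}$, $(28,8)_{13}$, $(42,84)_{19}$, $(56,8)_{27}$, $(56,14)_{23}$, $(84,378)_{121}$, $(112,14)_{45}$, $(126,42)_{53}$\\
7&$(5,45)_{14}$, $(9,12)_7$, $(20,90)_{37}$, $(20,180)_{77}$, $(40,90)_{29}$, $(40,180)_{71}$, $(40,360)_{109}$, $(45,5)_7$, $(90,10)_{13}$, $(90,20)_{13}$, $(180,20)_{47}$\\
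11&$(14,56)_{17}$, $(14,112)_{31}$\\
13&$(8,36)_{25}$, $(8,48)_{19}$, $(8,56)_{15}$, $(8,64)_{15}$, $(8,72)_{17}$, $(8,88)_{23}$, $(8,96)_{23}$, $(8,112)_{31}$, $(8,144)_{41}$, $(8,152)_{41}$, $(8,168)_{41}$, $(8,176)_{41}$, $(8,184)_{47}$, $(8,192)_{47}$, $(8,264)_{79}$, $(8,336)_{79}$, $(10,40)_{11}$, $(10,100)_{29}$, $(12,9)_7$, $(12,30)_{23}$, $(12,36)_7$, $(12,90)_{23}$, $(12,120)_{19}$, $(12,150)_{37}$, $(12,180)_{29}$, $(12,240)_{41}$, $(12,300)_{53}$, $(21,63)_{19}$, $(28,14)_{11}$, $(56,28)_{23}$, $(84,42)_{11}$\\
17&$(3,36)_7$, $(3,60)_{11}$\\
19&$(12,18)_{11}$, $(12,60)_{23}$, $(14,8)_{13}$, $(26,26)_3$\\
23&$(154,2)_{75}$, $(154,154)_{75}$\\\hline
\end{tabular}
\end{center}

The tables cover all $101$ pairs. This completes the proof of Theorem \ref{thm:main}.\qed

\section{An Application to Arbitrary Rational Parameters}\label{sec:finite}

Proposition \ref{prop:B} and condition (N1) do not require $x$ to have the shape $(1/v,1/u)$.

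\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose there is an infinite sequence of distinct weakly modular points $x$. We pass to subsequences freely.

For $\mathbf m\in\Z^2$, the average of $\exp(2\pi i\,\mathbf m\cdot x')$ over $x'\in\cO_p$ is $\mu(n)/\varphi(n)$, where $n$ is the order of $\mathbf m\cdot x'$. So either the sets $\cO_p$ equidistribute in $(\mathbb R/\Z)^2$, or they satisfy a fixed relation $\mathbf m_p\cdot x'=0$ with $\mathbf m_p\ne0$. For $p=5,7,11$, equidistribution contradicts Proposition \ref{prop:B} and (N1). If $\mathbf m_5,\mathbf m_7,\mathbf m_{11}$ were pairwise independent, the orders of the points $x$ would be bounded. Hence two of them are proportional, and the points $x$ themselves satisfy a fixed relation. We may assume that they lie on one circle $T=x_0+T_0$, with $x_0$ torsion and $T_0$ a subtorus.

We may also assume that $M_p\to\infty$ for every $p$ with at most one exception. If such a $p$ is prime to the order of $x_0$, Kanold's bound shows that $\cO_p\cap T$ becomes dense in $T$. Regard $Z_p$ as a union of open squares. It suffices to find two primes $p\ge5$, prime to the order of $x_0$, for which $T$ meets $Z_p$. By Bateman's symmetry, $Z_p$ contains the square with digits $(m,(p-1)/2)$ for every odd $m$.

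Suppose that $T$ contains a point $(a_0,1/2)$ with $a_0\in(0,1)$ rational, of denominator $n$. Then $\lfloor pa_0\rfloor$ is odd for every $p\equiv-1\pmod{2n}$, and we are done. If there is no such point and $c$ is not constant on $T$, then $T$ is given by $a=t(c-1/2)$ with $t$ a nonzero integer. For $|t|\ge3$ it meets the square $(1,(p-1)/2)$ for all $p\geq5$. For $|t|=2$ it meets the squares $(2,1)$ of $Z_7$ and $(3,1)$ of $Z_{13}$. For $|t|=1$ it meets the squares $(2,1)$ of $Z_7$ and $(3,2)$ of $Z_{11}$.

Finally suppose that $c$ is constant, of order $u$. If $u\in\{2,3,4,6\}$, then $x$ is conjugate up to signs to $(1/v,1/u)$, and Theorem \ref{thm:main} applies. Otherwise, whenever $M_p\to\infty$, the fibres of $\cO_p$ over $R_{u_p}$ become dense. So we need two primes for which $R_{u_p}$ meets the second projection of $Z_p$. By Lemma \ref{lem:E}, two of $5,7,13$ have this property unless $u\in\{8,70\}$. For these two values, $13$ and $19$ have it, since $1/8$ and $9/70$ have digit $2$ for $p=19$, and $F(2,2)=19$.
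\end{proof}

\end{document}
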